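\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frp}{\mathfrak{p}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Misiurewicz polynomials and parabolic parameters]
{Misiurewicz polynomials, parabolic parameters, and dynamical units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_{m,n}$ be the polynomial defining the parameters $c$ for which the
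critical point of $z^2+c$ has tail length $m$ and eventual period $n$.
Benedetto and Goksel proved that if $G_{m,n}$ is irreducible and
$\ell\in\{1,2\}$ divides $n$, then $G_{m,\ell}$ does not take a unit value at a
root of $G_{m,n}$. We give a short proof of this theorem, by reducing a
parabolic parameter modulo a suitable prime to obtain a common root of the two
polynomials. We also give a one-paragraph proof, with an explicit lower bound,
of their theorem on the resultants of $p$-special polynomials with cyclotomic
polynomials.
\end{abstract}

\maketitle

\section{Introduction}
Let $f_c(z):=z^2+c$, and let $f_c^k$ denote its $k$-th iterate.
A point $y$ has \emph{exact period} $\ell$ if $\ell$ is the least positive
integer with $f_c^\ell(y)=y$, and its \emph{multiplier} is then
$(f_c^\ell)'(y)$. A parameter is \emph{parabolic} if some periodic point has a
root of unity as its multiplier, and it is \emph{Misiurewicz} if the critical
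point $0$ has finite orbit but is not periodic.

Write $a_k:=f_c^k(0)\in\ZZ[c]$. For $m\geq 2$ and $n\geq 1$, the parameters for
which $0$ lands on a cycle of exact period $n$ after exactly $m$ steps are the
roots of the \emph{Misiurewicz polynomial}
\begin{equation}
\label{eq:Gdef}
G_{m,n}:=\prod_{k|n}\big(a_{m+k-1}+a_{m-1}\big)^{\mu(n/k)}\cdot
\begin{cases}
\prod_{k|n}a_k^{-\mu(n/k)} & \text{if } n\mid m-1,\\
1 & \text{otherwise,}
\end{cases}
\end{equation}
which is a monic element of $\ZZ[c]$; see \cite[Theorem~2.1]{BG1}.
It is expected to be irreducible over $\QQ$ in all cases. This is known for
$n\leq 3$, by work of Goksel \cite{Gok19,Gok20} and of Buff, Epstein, and Koch
\cite{BEK19}.

Motivated by cyclotomic and elliptic units, Benedetto and Goksel \cite{BG1}
asked when the value of one Misiurewicz polynomial at a root of another is an
algebraic unit. They settled the case of different tail lengths. For equal tail
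lengths, the quadratic case of their prediction \cite[Conjecture~1.3]{BG2} reads
as follows.

\begin{conj}
\label{conj:unit}
Let $m\geq 2$ and $1\leq\ell\leq n$, and let $c_0$ be a root of $G_{m,n}$.
Then $G_{m,\ell}(c_0)$ is an algebraic unit exactly when $\ell\nmid n$.
\end{conj}

The difficult part is to show that the value is not a unit when $\ell\mid n$.
The purpose of this paper is to give a simple proof of their main result in
that direction, \cite[Theorem~1.7]{BG2}.

\begin{thm}
\label{thm:main}
Let $m,n\geq 2$, and suppose that $G_{m,n}$ is irreducible over $\QQ$.
Let $c_0$ be one of its roots, and put $K:=\QQ(c_0)$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G_{m,1}(c_0)\notin\calO_K^\times$.
\item If $n$ is even, then $G_{m,2}(c_0)\notin\calO_K^\times$.
\end{enumerate}
\end{thm}

As in \cite[Corollary~1.8]{BG2}, the known cases of irreducibility give an
unconditional consequence.

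\begin{cor}
\label{cor:small}
Conjecture~\ref{conj:unit} is true for all $m\geq 2$ and $n\leq 3$.
\end{cor}

The original proof rests on the following notion, introduced in \cite{BG2}.

\begin{defin}
\label{def:special}
Let $p$ be a prime. A polynomial
$P=x^i+A_{i-1}x^{i-1}+\dots+A_0\in\ZZ[x]$ with $A_{i-1}\neq 0$ is
\emph{$p$-special} if
\[ v_p(2)<v_p(A_{i-1})
\quad\text{and}\quad
v_p(A_{i-1})<v_p(A_j)\ \text{ for all } 0\leq j\leq i-2 .\]
\end{defin}

(The condition $A_{i-1}\neq 0$ is implicit in \cite{BG2}. It excludes only
$P=x$, for which the next result would be false.)
We also prove the following quantitative form of \cite[Theorem~1.6]{BG2}. Here
$\Phi_r$ is the $r$-th cyclotomic polynomial, and $\phi(r)$ is its degree.

\begin{thm}
\label{thm:special}
Let $P$ be $p$-special, and put $q:=p^{v_p(A_{i-1})}$. Then
\[ |\Res(P,\Phi_r)|\geq (q/2)^{\phi(r)}>1 \quad\text{for every } r\geq 1 .\]
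\end{thm}

In \cite{BG2}, Theorem~\ref{thm:main} is proved in three stages. A calculation
with ideals and a linear recurrence reduces it to a statement about the
\emph{multiplier polynomials} $P_{m,\ell}$, whose roots are the multipliers of
the postcritical cycles at the roots of $G_{m,\ell}$. Next, $p$-special
polynomials are analyzed using the structure of the unit group of a cyclotomic
field. Finally, $P_{m,1}$ and $P_{m,2}$ are shown to be $2$-special by
estimating their coefficients case by case. The sequel \cite{BG3} uses the same
reduction, with trace formulas and machine computation, to treat prime periods
$\ell<1024$ under irreducibility hypotheses. We do not consider those periods
here.

Our proof replaces the first stage by the reduction of a single parabolic
parameter modulo a prime, the second by the triangle inequality, and the third
by one congruence that is preserved under squaring. The guiding idea, that a
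multiplier should be compared with a root of unity by means of the $2$-adic
conditions of Definition~\ref{def:special}, is due to Benedetto and Goksel, as
are the auxiliary polynomials that we use (see Remark~\ref{rem:multpoly}).
However, we use none of the results of \cite{BG2,BG3}. Apart from basic
algebraic number theory, the proof of Theorem~\ref{thm:main} assumes only that
the M\"obius products \eqref{eq:Gdef} and \eqref{eq:Ddef} are monic polynomials
with integer coefficients.

The paper is organized as follows. In Section~\ref{sec:special}, we prove a
norm inequality and deduce Theorem~\ref{thm:special}. In
Section~\ref{sec:mult}, we prove two lemmas on cycles with a given multiplier.
In Section~\ref{sec:finish}, we combine these three results to prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:small}.

\section{$p$-special polynomials}
\label{sec:special}
Throughout, congruences between polynomials in $\ZZ[t]$ are understood
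coefficientwise. The next lemma bounds a cyclotomic integer from below by
bounding its imaginary part. Comparison with the complex conjugate is a
classical device. It underlies the theorem on cyclotomic units
\cite[Theorem~4.12]{Was} invoked in \cite{BG2}, and Amoroso and Dvornicich
\cite{AD} similarly compare a cyclotomic number with a congruent Galois
conjugate to bound its height.

\begin{lemma}
\label{lem:norm}
Let $q\geq 3$ be a power of a prime $p$, and suppose that $F\in\ZZ[t]$ satisfies
\[ F\equiv 1+uqt \pmod{pq} \]
for some integer $u$ prime to $p$. If $\zeta$ is a primitive $r$-th root of
unity, then
\[ \big|N_{\QQ(\zeta)/\QQ}F(\zeta)\big|\geq (q/2)^{\phi(r)}>1 .\]
\end{lemma}

\begin{proof}
If $\zeta=\pm1$, then $F(\zeta)$ is an integer congruent to $1$ modulo $q$ but
different from $1$, so $|F(\zeta)|\geq q-1\geq q/2$. Now suppose that
$\zeta\neq\overline\zeta$. Since $\zeta-\overline\zeta$ divides every
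$\zeta^j-\overline\zeta^{\,j}$ in $\ZZ[\zeta]$, we have
\[ \delta:=\frac{F(\zeta)-F(\overline\zeta)}{q}
=(\zeta-\overline\zeta)(u+p\beta)
\quad\text{for some }\beta\in\ZZ[\zeta] .\]
As $-u/p$ is not an algebraic integer, $\delta$ is a nonzero element of
$\ZZ[\zeta]$. Taking the norm, with $\xi$ running over the primitive $r$-th
roots of unity, gives
\[ 1\leq\prod_{\xi}\frac{\big|F(\xi)-\overline{F(\xi)}\big|}{q}
\leq\prod_{\xi}\frac{2|F(\xi)|}{q}
=(2/q)^{\phi(r)}\big|N_{\QQ(\zeta)/\QQ}F(\zeta)\big| . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
By Definition~\ref{def:special}, we have $q\geq 3$, and
$F(t):=t^iP(1/t)$ satisfies the hypothesis of Lemma~\ref{lem:norm} with
$u=A_{i-1}/q$. Moreover,
$|\Res(P,\Phi_r)|=\prod_\xi|P(\xi)|=\prod_\xi|F(\xi^{-1})|$
is the absolute value of the norm bounded there.
\end{proof}

\section{Cycles with a given multiplier}
\label{sec:mult}
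Recall that the \emph{dynatomic polynomials}
\begin{equation}
\label{eq:Ddef}
D_k(c,z):=\prod_{j|k}\big(f_c^j(z)-z\big)^{\mu(k/j)}
\end{equation}
belong to $\ZZ[c,z]$ and are monic in $z$; see \cite[Section~4.1]{Sil}.
By M\"obius inversion, $\prod_{j|k}D_j=f_c^k(z)-z$.
The following fact is standard (compare \cite[Theorem~4.5]{Sil}), and we include
its proof for completeness.

\begin{lemma}
\label{lem:parabolic}
Let $\gamma\in\CC$, and let $y$ be a point of exact period $\ell$ for $f_\gamma$
whose multiplier $\lambda$ is a primitive $r$-th root of unity, where $r\geq 2$.
Then $D_\ell(\gamma,y)=D_{r\ell}(\gamma,y)=0$.
\end{lemma}

\begin{proof}
The polynomial $f_\gamma^k(z)-z$ vanishes at $y$ exactly when $\ell\mid k$, and
its derivative there is then $\lambda^{k/\ell}-1$. So for $k\mid r\ell$, its
order of vanishing at $y$ is $0$ if $\ell\nmid k$, is $1$ if $\ell\mid k$ and
$k<r\ell$, and is some $s\geq 2$ if $k=r\ell$. By \eqref{eq:Ddef},
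$D_\ell(\gamma,z)$ vanishes at $y$ to order $1$, and $D_{r\ell}(\gamma,z)$
vanishes to order $(s-1)+\sum_{j|r}\mu(r/j)=s-1>0$.
\end{proof}

For $\ell\in\{1,2\}$, we parametrize the cycles of period $\ell$ by the
reciprocal $t$ of the multiplier. Define $e,w\in\ZZ[t]$ and a monic polynomial
$Q(z)$ by
\begin{equation}
\label{eq:param}
\begin{aligned}
e&:=2t-1, &\quad w&:=4t^2, &\quad Q(z)&:=z-\frac{1}{2t}
&\quad&\text{if }\ell=1,\\
e&:=1-4t, &\quad w&:=4t, &\quad Q(z)&:=z^2+z+\frac{1}{4t}
&\quad&\text{if }\ell=2,
\end{aligned}
\end{equation}
and set $\gamma:=e/w$. If $\ell=1$, then $f_\gamma$ fixes $1/(2t)$. If $\ell=2$,
then $Q(z)=f_\gamma(z)+z+1$, so $f_\gamma$ sends a root $y$ of $Q$ to the other
root $-1-y$. Thus $f_\gamma$ permutes the roots of $Q$, and this remains true
when $t$ is specialized to a nonzero element of any field of characteristic
different from $2$. For $t\in\CC\smallsetminus\{0,1\}$, the roots of $Q$ are
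distinct, and they form a cycle of exact period $\ell$ with multiplier $1/t$.

\begin{lemma}
\label{lem:cong}
Let $m\geq 2$ and $\ell\in\{1,2\}$. For a suitable sign and a suitable integer
$N\geq 1$, the expression
\[ F(t):=\pm\, w^N\, Q\big(-a_{m-1}(\gamma)\big) \]
lies in $\ZZ[t]$ and satisfies $F\equiv 1+qt\pmod{2q}$, where $q\geq 4$ is a
power of $2$.
\end{lemma}

\begin{proof}
Put $b_k:=w^{2^{k-1}}a_k(\gamma)$. Then $b_1=e$ and
$b_{k+1}=b_k^2+ew^{2^k-1}$, so each $b_k$ lies in $\ZZ[t]$. We claim that
\begin{equation}
\label{eq:bk}
b_k\equiv 1+2^kt \pmod{2^{k+1}} \quad\text{for all } k\geq 2 .
\end{equation}
Indeed, $b_2=e(e+w)$ equals $1-4t+8t^3$ if $\ell=1$, and $1-4t$ if $\ell=2$.
If \eqref{eq:bk} holds for some $k\geq 2$, then squaring gives
$b_k^2\equiv 1+2^{k+1}t\pmod{2^{k+2}}$, while $2^{k+2}$ divides $w^{2^k-1}$
because $4\mid w$. The claim follows by induction.

First let $m\geq 3$, so that $2^{m-1}\geq m+1$. Take
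\begin{align*}
F&=w^{2^{m-2}}\Big(a_{m-1}(\gamma)+\frac{1}{2t}\Big)
=b_{m-1}+(2t)^{2^{m-1}-1} &&\text{if }\ell=1,\\
F&=w^{2^{m-1}}\big(a_m(\gamma)-a_{m-1}(\gamma)+1\big)
=b_m-w^{2^{m-2}}b_{m-1}+w^{2^{m-1}} &&\text{if }\ell=2.
\end{align*}
Then $F\equiv b_{m-1}\pmod{2^m}$ in the first case, and
$F\equiv b_m\pmod{2^{m+1}}$ in the second, so \eqref{eq:bk} gives the conclusion
with $q=2^{m-1}$ and $q=2^m$, respectively.
For $m=2$, the same two formulas give $-(1-4t)$ and $1-8t+32t^2$. After changing
the sign of the first, we may take $q=4$ and $q=8$.
\end{proof}

\begin{remark}
\label{rem:multpoly}
The formulas of \cite[Lemma~7.3]{BG2} show that $F$ is the reciprocal polynomial
$t^{\deg P_{m,\ell}}P_{m,\ell}(1/t)$ of the multiplier polynomial. Hence
Lemma~\ref{lem:cong} also recovers \cite[Theorem~7.2]{BG2}, which says that
$P_{m,1}$ and $P_{m,2}$ are $2$-special. We will not need this identification.
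A relation of a different kind between $P_{m+1,\ell}$ and $P_{m,\ell}^2$, namely
the equality of their first few coefficients, is the basis of the induction in
\cite{BG3}.
\end{remark}

\section{Proving Theorem~\ref{thm:main}}
\label{sec:finish}
Since $f_c^j(-a_{m-1})=a_{m+j-1}$ for $j\geq 1$, comparing \eqref{eq:Gdef} with
\eqref{eq:Ddef} shows that
\begin{equation}
\label{eq:DG}
D_k\big(c,-a_{m-1}(c)\big)=G_{m,k}(c)\,E_{m,k}(c),
\end{equation}
where $E_{m,k}$ is either $1$ or $D_k(c,0)$. In either case, $E_{m,k}$ divides
$a_k$ in $\ZZ[c]$. We first prove a statement that requires no irreducibility
hypothesis.

\begin{thm}
\label{thm:res}
Let $m\geq 2$, let $\ell\in\{1,2\}$, and let $n=r\ell$ with $r\geq 2$. Then
$G_{m,\ell}$ and $G_{m,n}$ have a common root in some finite field of odd
characteristic.
\end{thm}

\begin{proof}
In \eqref{eq:param}, specialize $t$ to a primitive $r$-th root of unity $\zeta$,
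and let $R:=\ZZ[\zeta,1/2]$. Then $\gamma\in R$ and $Q\in R[z]$, and $w$ and
$Q(0)$ are units of $R$. The roots of $Q$ are distinct and form a cycle of exact
period $\ell$ with multiplier $\zeta^{-1}$. By Lemma~\ref{lem:parabolic}, $Q$
divides both $D_\ell(\gamma,z)$ and $D_n(\gamma,z)$ in $\CC[z]$. Being monic, it
divides them in $R[z]$.

By Lemmas~\ref{lem:cong} and~\ref{lem:norm}, $F(\zeta)$ is not a unit of
$\ZZ[\zeta]$, so it lies in a maximal ideal $\frp$. The finite field
$\FF:=\ZZ[\zeta]/\frp$ has odd characteristic, because $F\equiv 1\pmod 2$.
Reduction modulo $\frp$ therefore extends to a homomorphism $R\to\FF$, and we
work in $\FF$ from now on.

Since $F(\zeta)=0$ and $w\neq 0$, the point $y:=-a_{m-1}(\gamma)$ is a root of
$Q$. Hence $D_\ell(\gamma,y)=D_n(\gamma,y)=0$. By \eqref{eq:DG}, it will follow
that $G_{m,\ell}(\gamma)=G_{m,n}(\gamma)=0$ once we know that
$a_k(\gamma)\neq 0$ for all $k\geq 1$. Now $f_\gamma$ permutes the roots of $Q$,
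so $a_j(\gamma)=f_\gamma^{j-m+1}(y)$ is a root of $Q$ for every $j\geq m$.
If $a_k(\gamma)$ were zero, then $a_{km}(\gamma)$ would also be zero,
contradicting $Q(0)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell\in\{1,2\}$ divide $n$. If $\ell=n$, then $G_{m,\ell}(c_0)=0$ is not a
unit. Otherwise, Theorem~\ref{thm:res} shows that some prime divides
$\Res(G_{m,n},G_{m,\ell})$. Because $G_{m,n}$ is the minimal polynomial of
$c_0$, this resultant equals $N_{K/\QQ}\big(G_{m,\ell}(c_0)\big)$. Thus
$G_{m,\ell}(c_0)$ is not a unit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The case $\ell=n$ is trivial. For $n\leq 3$, the polynomial $G_{m,n}$ is
irreducible over $\QQ$ by \cite{BEK19,Gok19,Gok20}, so Theorem~\ref{thm:main}
covers $\ell=1<n$. It remains to show that $G_{m,2}(c_0)$ is a unit when $n=3$.
The polynomial $D_1(D_3-1)=f_c\big(f_c^2(z)\big)-f_c(z)$ is divisible by
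$f_c^2(z)-z=D_1D_2$, and hence $D_2$ divides $D_3-1$ in $\ZZ[c,z]$.
(See \cite{DFH} for many relations of this kind.) Substituting $c=c_0$ and
$z=-a_{m-1}(c_0)$, and using \eqref{eq:DG}, we find that $G_{m,2}(c_0)$ divides
$-1$ in $\ZZ[c_0]$.
\end{proof}

\end{document}
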